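# Doubling minimizers in every finite-dimensional normed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every norm on $\mathbb R^d$, we prove that Lebesgue measure is the unique measure of least doubling constant, up to multiples, if and only if $d\le2$. For $d\ge3$, the power weights $|x|^{-\alpha}$ in isotropic coordinates are minimizers for $0<\alpha\le c\sqrt d$, and the order $\sqrt d$ is sharp. We also characterize Euclidean norms by the integrability of their minimizers, which answers a question of Zbarsky. Finally, we prove the conjectured non-uniqueness on $\mathbb Z^d$ for $d\geq 3$.

## 1. Introduction

For a Borel measure $\mu$ on a metric space, positive and finite on open balls, put
$$C_\mu=\sup_{x,r}\frac{\mu(B(x,2r))}{\mu(B(x,r))}.$$
A *minimizer* is a measure with the least possible $C_\mu$. The minimizers form a convex cone.

### Previous results

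Soria and Tradacete [ST] showed that the least constant of $\ell_p^d$ is $2^d$. Benito de la Cigoña, Cabrera Linares, Conde Alonso and Tradacete [BCCT, Theorem A] proved that Lebesgue measure is the only minimizer, up to multiples, on $\mathbb R$ and on $\ell_p^2$. They also proved that the cone is infinite-dimensional on *Euclidean* $\mathbb R^d$ for $d\ge3$.

They left uniqueness open on $\ell_p^d$ for every $p\ne2$ and $d\ge3$, where superharmonicity of a density no longer implies the required inequality between averages. They conjectured non-uniqueness on $\mathbb Z^d$ for $d\ge3$, and left the hexagonal lattice undecided.

A related problem concerns fixed points of the centered maximal operator $M_K$ of a symmetric convex body $K\subset \mathbb R^d$, $d\ge 3$. For a Euclidean ball, Korry [Ko] showed that nonzero fixed points exist in $L^p$ exactly when $p>d/(d-2)$. Zbarsky [Z] showed that this range shrinks under a generic condition on the fourth moments of $K$. He asked whether only ellipsoids have the full range [Z, Question 4]. I know of no later progress on these questions.

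### New results

Let $K$ be the closed unit ball of an arbitrary norm $\|\cdot\|$ on $\mathbb R^d$, and let $Y$ be uniformly distributed on $K$. We always choose linear coordinates in which $Y$ has identity covariance. The Euclidean norm $|\cdot|$, the Laplacian and superharmonicity refer to these coordinates. For $\ell_p^d$, this normalization is just a dilation.

**Theorem 1.** There are universal constants $c,C>0$ such that the following hold.

(a) For every norm in dimension $d\le2$, all minimizers are multiples of Lebesgue measure.

(b) For every norm in dimension $d\ge3$ and every $0<\alpha\le c\sqrt d$, the measure $\mu_\alpha=|x|^{-\alpha}dx$ is a minimizer. In fact, for every $x$,
$$r\longmapsto r^{-d}\mu_\alpha(B(x,r))\quad\text{is decreasing.}$$
In particular, the cone of minimizers is infinite-dimensional.

(c) On $\ell_1^d$, $d\ge3$, the measure $\mu_\alpha$ is not a minimizer if $\alpha>C\sqrt d$.

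The main assertion is (b). Part (a) is a routine extension of arguments in [BCCT, Z].

Mollifying $\mu_\alpha$ gives nonconstant minimizers with smooth bounded densities. By Lemma 4 below, it follows that every $M_K$ with $d\ge3$ has nonzero fixed points in $L^p$ for all $p>\sqrt d/c$.

**Theorem 2.** For $d\ge3$, the following are equivalent.

1. $K$ is an ellipsoid.
2. Every positive superharmonic function is the density of a minimizer.
3. For every $p>d/(d-2)$, some minimizer has a density in $L^p$.
4. For every $p>d/(d-2)$, $M_K$ has a nonzero fixed point in $L^p$.

**Theorem 3.** For the graph metric, the cone of minimizers is infinite-dimensional on $\mathbb Z^d$ for every $d\ge3$. The same holds on the hexagonal lattice, although that graph is recurrent.

The rate $\sqrt d$ in Theorem 1(b) uses the thin-shell and slicing theorems of Klartag and Lehec. Nothing else depends on them, including non-uniqueness for every norm in dimension $d\ge3$.

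## 2. Preliminaries

Write $A_ru(x)=\mathbb E\,u(x+rY)$, so that $M_Ku=\sup_{r>0}A_r|u|$. Let $\omega_n$ be the volume of the Euclidean unit ball in $\mathbb R^n$. For smooth $v$, Taylor's formula gives
$$A_rv(x)=v(x)+\tfrac12r^2\Delta v(x)+o(r^2).\tag{1}$$

**Lemma 4.** The least doubling constant is $2^d$. Every minimizer has a nonnegative superharmonic density $u$, and $A_ru\le u$ for all $r$ at every Lebesgue point. Thus $M_Ku=u$ almost everywhere.

*Proof.* Integrate $\mu(B(x,1))\le C_\mu^j\,\mu(B(x,2^{-j}))$ over $x\in K$. By Fubini,
$$0<\int_K\mu(B(x,1))\,dx\le C_\mu^j2^{-jd}\operatorname{vol}(K)\,\mu(2K)$$
for all $j\ge 1$. Hence $C_\mu\ge2^d$, and Lebesgue measure attains this value.

If $\mu$ is a minimizer, each mollification $v$ of $\mu$ satisfies $A_{2r}v\le A_rv$. By (1), $\Delta v\le0$. Thus $\Delta\mu\le0$ as a distribution, and $\mu$ has a superharmonic density $u$. Finally, $A_ru\le A_{2^{-j}r}u\to u$ at Lebesgue points. ∎

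Nonnegative superharmonic functions on $\mathbb R$ or $\mathbb R^2$ are constant. This proves Theorem 1(a). **From now on, $d\ge3$.**

Fix a Euclidean unit vector $e$. Put $T=Y\cdot e$ and $\rho=|Y-Te|$, and let $f$ be the density of $T$. We compare $f$ with the marginal density of a double cone,
$$g(t)=\frac d{2h}\Big(1-\frac{|t|}h\Big)_+^{d-1},\qquad h^2=\frac{(d+1)(d+2)}2.$$
Its moments $m_k=\int|t|^kg$ satisfy
$$m_2=1,\qquad m_4=\frac{6(d+1)(d+2)}{(d+3)(d+4)}<6.$$
Define $R$, $\sigma(t)$ and $\sigma_0$ by
$$\omega_dR^d=\operatorname{vol}K,\qquad \omega_{d-1}\sigma(t)^{d-1}=f(t)\operatorname{vol}K,\qquad \omega_{d-1}\sigma_0^{d-1}=g(0)\operatorname{vol}K.$$
Given $T=t$, the vector $Y$ is uniform on a slice of volume $\omega_{d-1}\sigma(t)^{d-1}$. Therefore
$$\mathbb P(\rho\le s\mid T=t)\le(s/\sigma(t))^{d-1}.\tag{2}$$

Part (i) of the next lemma and its sign-change proof are classical; compare [F].

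**Lemma 5.**

(i) We have $f(0)\le g(0)$ and $\mathbb E|T|^k\le m_k$ for $k\ge2$. Moreover, $\{|y|\le\sqrt3\}\subset K\subset\{|y|\le h\}$.

(ii) We have $\sigma_0\ge\sqrt3$ and, for $k\ge2$,
$$\mathbb E\frac{|T|^k}{\sigma(T)}\le\frac{d+k}{d-1}\cdot\frac{m_k}{\sigma_0}.$$

(iii) If $d=3$, then $R>1.89$ and $\sigma_0>2.07$. If $d=4$, then $R>1.83$.

*Proof.* (i) Let $[-b,b]$ be the support of $f$. By Brunn's theorem, $f^{1/(d-1)}$ is even and concave there. In particular, $f$ is nonincreasing on $[0,b]$, so $1=\mathbb ET^2\le b^2/3$.

We next prove that $b\le h$, together with the two comparisons. We may assume that $f$ and $g$ are not equal almost everywhere. By concavity, $\{t\in[0,b):f(t)>g(t)\}$ is an interval, with endpoints $t_1<t_2$. On $[0,\infty)$, the function $f-g$ is orthogonal to $1$ and $t^2$.

If $t_1=0$, then $(t_2^2-t^2)(f-g)\ge0$. If $b>h$, then $t_2=b$ and $(t^2-t_1^2)(f-g)\ge0$. Either case contradicts orthogonality. Thus $f(0)\le g(0)$ and $b\le h$.

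Let $L(t)$ be the affine function of $t^2$ that agrees with $t^k$ at $t_1$ and $t_2$. By convexity, $(t^k-L)(f-g)\le0$ on $[0,\infty)$, which gives the moment bound. Since $\sqrt3\le b\le h$ in every direction $e$, the inclusions follow.

(ii) By (i), $\sigma_0\ge\sigma(0)\ge\sqrt3$. For $|t|<b$, put $\theta=1-|t|/h$ and $y=\sigma(t)/(\sigma_0\theta)$. Then $f=gy^{d-1}$, and the arithmetic–geometric mean inequality gives
$$\frac f\sigma=\frac{gy^{d-2}}{\sigma_0\theta}\le\frac{(d-2)f+g}{(d-1)\sigma_0\theta}.$$
Expand $1/\theta$ as a geometric series and apply (i) to each term. This yields
$$\mathbb E\frac{|T|^k}{\sigma(T)}\le\frac1{\sigma_0}\int_{-h}^h\frac{|t|^kg(t)}{1-|t|/h}\,dt=\frac{d+k}{d-1}\cdot\frac{m_k}{\sigma_0}.$$

(iii) Let $Z=Y/\|Y\|$. Polar coordinates give $\mathbb E|Z|^2=d+2$ and $\mathbb E|Z|^{-d}=R^{-d}$. By (i), $3\le|Z|^2\le h^2$. Bounding the convex function $s^{-d/2}$ by its chord on $[3,h^2]$ gives
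$$R^{-d}\le\frac{(d+2)3^{-d/2}+2h^{-d}}{d+4}\le3^{-d/2}\,\frac{3d+7}{3d+12},$$
since $(3/h^2)^{d/2}\le(3/10)^{3/2}<1/6$.

For $d=3$ we get $R^3\ge63\sqrt3/16>6.81>1.89^3$, and $\sigma_0^2=2R^3/\sqrt{10}>4.3>2.07^2$. For $d=4$ we get $R^4\ge216/19>1.83^4$. ∎

## 3. The key inequality

The next proposition says that the average of $\log|\cdot|$ over a ball of any norm increases with the radius. All decimals in the proof are exact rational numbers.

**Proposition 6.** For every $x\in\mathbb R^d$,
$$\Phi(x):=\mathbb E\,\frac{x\cdot(x-Y)}{|x-Y|^2}\le1-\frac{10^{-3}}{1+|x|^2}.$$

*Proof.* The case $x=0$ is trivial. Write $x=ae$ with $a>0$.

**Step 1: small $a$.** For $s>0$, the set $\{y:e\cdot(x-y)>s|x-y|^2\}$ is a Euclidean ball of radius $1/(2s)$. Hence
$$\Phi(x)\le a\int_0^\infty\min\{1,(2sR)^{-d}\}\,ds=\frac{da}{2(d-1)R}.$$
Use Lemma 5(iii) for $d=3,4$, and $R\ge\sqrt3$ for $d\ge5$. The bound is less than $0.993$ when $d=3$ and $a\le2.5$, and also when $d\ge4$ and $a\le2.7$.

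**Step 2: a decomposition.** Put
$$\tau=T^2/a^2,\qquad \varepsilon=1-\tau,\qquad w=\rho^2/a^2,\qquad Q=(\varepsilon-w)^2+4w.$$
Averaging the integrand of $\Phi$ over $Y$ and $-Y$ gives
$$\frac{\varepsilon+w}Q=\frac1{1+w}+\frac{\tau(\varepsilon-3w)}{(1+w)Q}.$$
The last term is nonpositive if $\varepsilon\le0$. If $\varepsilon>0$, then
$$(\varepsilon-3w)\big(\varepsilon^2+(4+\varepsilon)w\big)=\varepsilon Q-(12+4\varepsilon)w^2\le\varepsilon Q.$$
Consequently $1-\Phi\ge P-N$, where
$$P=\mathbb E\frac{\rho^2}{a^2+\rho^2},\qquad N=\mathbb E\left[\frac{\tau\varepsilon}{\varepsilon^2+(4+\varepsilon)w}\,\mathbf 1_{\{\varepsilon>0\}}\right].$$

We have $\mathbb E\rho^2=d-1$. Averaging $\mathbb E(Y\cdot\theta)^4\le m_4$ over unit vectors $\theta\perp e$ gives $\mathbb E\rho^4\le(d^2-1)m_4/3$. By Cauchy–Schwarz,
$$P\ge\frac{(\mathbb E\rho^2)^2}{\mathbb E[\rho^2(a^2+\rho^2)]}\ge\frac{d-1}{a^2+\kappa_d},\qquad \kappa_d=\frac{(d+1)m_4}3.\tag{3}$$
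Here $\kappa_3=80/21<3.81$ and $\kappa_4=75/14<5.4$. Also $\kappa_d\le2(d-1)$, since this inequality simplifies to $d^2\ge7$.

**Step 3: $d\ge4$ and $a\ge2.7$.** We have $P\ge3/(a^2+5.4)$. For $d=4$ this follows directly from (3). For $d\ge5$, (3) gives the larger lower bound $4/(a^2+8)$.

Since $\varepsilon+\tau=1$, for $\varepsilon>0$ we have
$$\frac{\varepsilon}{\varepsilon^2+4w}=\frac{\varepsilon^2+\tau\varepsilon}{\varepsilon^2+4w}\le1+\frac{\tau}{4\sqrt w}.$$
By (2), $\mathbb E[\rho^{-1}\mid T]\le\frac{d-1}{(d-2)\sigma(T)}$. Lemma 5(ii) now gives
$$N\le\frac1{a^2}+\frac{\sqrt3\,(d+1)(d+2)}{2(d-2)(d+3)}\cdot\frac1{a^3}\le\frac1{a^2}+\frac{1.86}{a^3}.$$
Indeed, the coefficient is $15\sqrt3/14$ for $d=4$ and at most $\sqrt3$ for $d\ge5$. Therefore
$$a^2(1-\Phi)\ge\frac{3a^2}{a^2+5.4}-1-\frac{1.86}a.$$
The right side increases with $a$ and exceeds $0.03$ at $a=2.7$.

**Step 4: $d=3$ and $a\ge4$.** Here $T^2\le10$ and $m_4=20/7$, so
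$$N\le\mathbb E\frac{\tau}{\varepsilon}=\mathbb E\Big[\tau+\frac{\tau^2}\varepsilon\Big]\le\frac1{a^2}+\frac{20}{7a^2(a^2-10)}.$$
Together with $P\ge2/(a^2+4)$, this gives $a^2(1-\Phi)\ge\frac85-1-\frac{10}{21}>0.1$.

**Step 5: $d=3$ and $2.5\le a\le4$.** We first check that, for $z>0$,
$$\varphi(z):=\frac{\log(1+z^2)}z\le\min\{0.81,\ 0.51+0.2z\}.\tag{4}$$
For $z\le1$, the inequality $\log(1+y)\le y/\sqrt{1+y}$ gives
$$\varphi(z)\le\frac z{\sqrt{1+z^2}}\le\sqrt{\frac z2}\le\frac{1+z}{2\sqrt2}\le0.51+0.2z\le0.71.$$
On $[1,\infty)$, the function $\log(1+z^2)$ is concave. Its tangent at $2$ bounds it by $0.8z+0.01\le0.81z$. Its tangent at $1$ bounds it by $z-0.306$, which is at most $0.51z+0.2z^2$ because $0.49^2<0.8\cdot0.306$. This proves (4).

Now condition on a value of $T$ with $\varepsilon>0$. Put $v=\sigma(T)^2/a^2$ and $z=\sqrt{(4+\varepsilon)v}/\varepsilon$. By (2), $w$ stochastically dominates the uniform distribution on $[0,v]$. Thus
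$$\mathbb E\left[\frac{\varepsilon}{\varepsilon^2+(4+\varepsilon)w}\,\Big|\,T\right]\le\frac1v\int_0^v\frac{\varepsilon\,ds}{\varepsilon^2+(4+\varepsilon)s}=\frac{\varphi(z)}{\sqrt{(4+\varepsilon)v}}.$$
Combine the two bounds in (4) with weights $1-\varepsilon$ and $\varepsilon$. The last expression is then at most
$$0.2+\frac{0.81-0.3\varepsilon}{\sqrt{4+\varepsilon}}\cdot\frac a{\sigma(T)}.$$
The function
$$\frac{0.81-0.3\varepsilon}{\sqrt{4+\varepsilon}}=2.01(4+\varepsilon)^{-1/2}-0.3(4+\varepsilon)^{1/2}$$
is convex. It equals $0.405$ at $\varepsilon=0$ and is less than $0.23$ at $\varepsilon=1$, so it is at most $0.23+0.175\tau$.

Lemma 5 gives $\mathbb E[T^2/\sigma(T)]\le2.5/2.07$ and $\mathbb E[T^4/\sigma(T)]\le10/2.07$. Therefore
$$N\le\frac{0.2}{a^2}+\frac{0.23}a\,\mathbb E\frac{T^2}{\sigma(T)}+\frac{0.175}{a^3}\,\mathbb E\frac{T^4}{\sigma(T)}\le\frac{0.28}a+\frac{0.2}{a^2}+\frac{0.85}{a^3}.$$

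Multiply the right side by $a^2+3.81$. The result is a positive combination of $a,1,a^{-1},a^{-2},a^{-3}$, and hence is convex. It equals $10.06\cdot0.1984<1.996$ at $a=2.5$, and is less than $1.9$ at $a=4$. So (3) gives
$$1-\Phi\ge\frac{0.004}{a^2+3.81}\qquad(2.5\le a\le4).$$

Steps 1, 3, 4 and 5 cover all cases, and each gives the stated bound. ∎

## 4. Proof of Theorem 1(b) and (c)

Write $x=ae$ with $a\ge0$, and put $D=|x-Y|$. For $0\le\alpha<d-1$, define
$$J_\alpha(x)=\mathbb E\big[Y\cdot(Y-x)\,D^{-\alpha-2}\big].$$
The function $u_\alpha=|\cdot|^{-\alpha}$ has a locally integrable gradient, so $U=A_1u_\alpha$ is $C^1$. Differentiating $A_ru_\alpha(x)=r^{-\alpha}U(x/r)$ gives
$$\partial_rA_ru_\alpha(x)=-\alpha r^{-\alpha-1}J_\alpha(x/r).$$
For (b), it therefore suffices to prove that $J_\alpha>0$ everywhere.

### A fixed dimension

Proposition 6 says that $J_0=1-\Phi\ge10^{-3}/(1+a^2)$. Let $0<\alpha\le1/2$, and note that $|Y\cdot(Y-x)|/D^2\le h/D$.

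If $a\ge2h$, then $|D/a-1|\le h/a\le1/2$. Hence $|(D/a)^{-\alpha}-1|\le4\alpha h/a$, and
$$|a^\alpha J_\alpha-J_0|\le8\alpha h^2/a^2.$$
If $a\le2h$, then $D\le3h$, and
$$|J_\alpha-J_0|\le\frac{\alpha h}{\omega_d3^{d/2}}\int_{|z|\le3h}\frac{|\log|z||\,(1+|z|^{-1/2})}{|z|}\,dz=C_d\,\alpha.$$
So there is $\alpha_d>0$, depending only on $d$, such that $J_\alpha>0$ for $0<\alpha\le\alpha_d$. The functions $u_\alpha$ are linearly independent, so the cone of minimizers is infinite-dimensional for every norm.

### Large dimensions

It remains to prove (b) for $d$ larger than a universal constant, since the other dimensions are then covered by decreasing $c$. We use the thin-shell theorem [KL2, Theorem 1.1] and the slicing theorem [KL1]. For a centered vector $Y$ with identity covariance, uniform on a convex body of volume $\omega_dR^d$, they state respectively that
$$\operatorname{Var}|Y|^2\le C_0d,\qquad R\ge c_0\sqrt d,$$
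where $C_0,c_0>0$ are universal.

Put $\Lambda=(a^2+d)^{1/2}$. We claim that, for a universal $c_1>0$,
$$\mathbb E(\Lambda/D)^p\le6\qquad(0<p\le c_1\sqrt d).\tag{5}$$

By symmetry, $\mathbb E(D^2-\Lambda^2)^2=\operatorname{Var}|Y|^2+4a^2$. Hence $\mathbb E(D-\Lambda)^2\le C_0+4$. Let $G(s)=\mathbb P(D\le s)$ and $L=2\sqrt{C_0+4}$. Chebyshev's inequality gives $G(\Lambda-L)\le1/4$ and $G(\Lambda+L)\ge3/4$. By Brunn–Minkowski, $G$ is log-concave. It follows that
$$G(\Lambda-t)\le2e^{-bt}\quad(t\ge0),\qquad b=\frac{\log3}{2L}.$$
Also, $G(s)\le(s/R)^d$ for $s>0$.

Choose $c_1$ so that $c_1\sqrt d\le\frac14\min\{b\Lambda,bR,d\}$. Split
$$\mathbb E(\Lambda/D)^p=\int_0^\infty p(\Lambda/s)^pG(s)\,\frac{ds}s$$
into three ranges.

* The range $s\ge\Lambda$ contributes at most $1$.
* For $\Lambda/2\le s\le\Lambda$, we have $(\Lambda/s)^p\le e^{2p(\Lambda-s)/\Lambda}\le e^{b(\Lambda-s)/2}$. The contribution is at most $8p/(b\Lambda)\le2$.
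* For $s\le\Lambda/2$, a geometric mean of our bounds gives $G(s)\le\sqrt2e^{-b\Lambda/4}\min\{1,(s/R)^{d/2}\}$. The contribution is at most $2\sqrt2e^{-b\Lambda/4}(\Lambda/R)^p\le2\sqrt2$, since $(\Lambda/R)^p\le e^{p\Lambda/R}$.

This proves (5).

Put $q=\alpha+2$, and suppose that $2q+4\le c_1\sqrt d$. We have
$$J_\alpha=\mathbb E[|Y|^2D^{-q}]-a\,\mathbb E[TD^{-q}].$$
Jensen's inequality with the probability weight $|Y|^2/d$ gives
$$\mathbb E[|Y|^2D^{-q}]\ge d\Big(a^2+\frac{\mathbb E|Y|^4}d\Big)^{-q/2}\ge d(\Lambda^2+C_0)^{-q/2}\ge d\,e^{-C_0q/(2d)}\Lambda^{-q}.$$
By symmetry and the mean value theorem,
$$a\,\mathbb E[TD^{-q}]=a\,\mathbb E\Big[\mathbf 1_{\{T>0\}}T\big(D^{-q}-(D^2+4aT)^{-q/2}\big)\Big]\le2qa^2\,\mathbb E[T^2D^{-q-2}].$$
By Cauchy–Schwarz, $\mathbb ET^4\le6$ and (5), this is at most $12q\Lambda^{-q}$. Therefore
$$J_\alpha\ge\Lambda^{-q}\big(d\,e^{-C_0q/(2d)}-12q\big).$$
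For all sufficiently large $d$, every $\alpha\le c_1\sqrt d/4$ satisfies the assumption on $q$ and makes this bound positive. This proves (b).

### Sharpness

For $\ell_1^d$ we have $K=\{\sum|y_i|\le h\}$. Take $e=e_1$, so that $f=g$. The slice at height $t$ is the central slice scaled by $1-|t|/h$, and $\mathbb E(1-|T|/h)^2=d/(d+2)$. Hence
$$\mathbb E[\rho^2\mid T]\le(d-1)(d+2)/d\le2d.$$
Take $a=6\sqrt d$. For large $d$, the event $\{|T-a|\le\sqrt d,\ \rho^2\le4d\}$ has probability at least $\sqrt d\,g(7\sqrt d)\ge e^{-C'\sqrt d}$, with $C'$ universal. On this event, $D\le a/2$.

If $\mu_\alpha$ is a minimizer, Lemma 4 gives
$$a^{-\alpha}\ge\mathbb ED^{-\alpha}\ge(a/2)^{-\alpha}e^{-C'\sqrt d}.$$
Thus $\alpha\le C\sqrt d$. In the remaining dimensions, local finiteness forces $\alpha<d$, so it suffices to enlarge $C$. ∎

## 5. Proof of Theorem 2

An ellipsoid is a Euclidean ball in our coordinates, and Euclidean ball averages of a superharmonic function are nonincreasing in the radius. This gives 1⇒2. For 2⇒3, take $\min\{1,|x|^{2-d}\}$. Lemma 4 gives 3⇒4.

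Assume 4, and put $\Gamma(x)=|x|^{2-d}$. We first show by rescaling that $A_1\Gamma\le\Gamma$.

Fix $n\ge2$, and define $p$ by $d/p=d-2-1/n$. Mollifying a fixed point gives a smooth nonzero $u\ge0$ in $L^p$ with $A_ru\le u$ for all $r$. By (1), $u$ is superharmonic, and hence positive.

Let $S(s)$ be the mean of $u$ over $\{|x|=s\}$. It is nonincreasing in $s$ and is a positive concave function of $s^{2-d}$. Thus $H(s)=s^{d-2}S(s)$ is nondecreasing. Bounding $S(s)$ by the ball average and applying Hölder's inequality gives $H(s)\le C_us^{1/n}$. So there is $s_n>0$ with
$$H(ns_n)\le n^{4/n}H(s_n/n).$$
Otherwise $H(n^{2j})\ge n^{4j/n}H(1)$ for all $j$, contradicting the growth bound.

Set $v_n(x)=u(s_nx)/S(s_n)$. Its spherical means are $s^{2-d}H(ss_n)/H(s_n)$. They tend to $s^{2-d}$, and are at most $n^{4/n}s^{2-d}$ for $s\le n$. A subsequence of $v_n\,dx$ therefore converges vaguely to a measure $\nu\ge0$ whose rotational average is $\Gamma\,dx$. This measure satisfies $\Delta\nu\le0$ and $A_1\nu\le\nu$.

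The positive measure $-\Delta\nu$ has rotational average $-\Delta\Gamma$, a point mass at $0$. Hence $\nu-\Gamma$ is harmonic. It is bounded below and has zero spherical means, so it vanishes. This proves $A_1\Gamma\le\Gamma$.

On the connected set $\mathbb R^d\setminus K$, the function $\Gamma-A_1\Gamma$ is nonnegative and harmonic. By Newton's theorem it has mean zero on large spheres, so it vanishes identically there. Since $A_1\Gamma$ is $C^1$, the values and gradients of $A_1\Gamma$ and $\Gamma$ also agree on $\partial K$.

We finish with Kuran's argument [Ku]. Choose $x_0\in\partial K$ with $b=|x_0|$ minimal, and put
$$k(y)=b^{2-d}+\frac{|y|^2-b^2}{|x_0-y|^d}=b^{2-d}+\Gamma(x_0-y)+\frac2{d-2}\,x_0\cdot\nabla\Gamma(x_0-y).$$
The mean of $k$ over $K$ is $b^{2-d}+b^{2-d}-2b^{2-d}=0$. By Newton's theorem, its mean over the ball $\{|y|\le b\}\subset K$ is also zero. Since $k>0$ outside that ball, $K$ equals the ball. ∎

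## 6. Proof of Theorem 3

On a graph, it suffices to test integer radii. In both of our cases, $V(n)=\#B(x,n)$ is independent of $x$, and counting measure is doubling. By [BCCT, Theorem B], counting measure is then a minimizer. The least constant is therefore
$$C_*=\sup_nV(2n)/V(n).$$
In this section, $A_n$ denotes the average over the open graph ball of radius $n$.

### The lattice $\mathbb Z^d$

Here
$$V(n)=V_d(n)=\sum_{j=0}^d2^j\binom dj\binom{n-1}j=\frac{2^d}{d!}\Big(n^d-\frac d2n^{d-1}+O(n^{d-2})\Big).$$
So $V(2n)/V(n)$ tends to $2^d$ and is eventually larger than $2^d$. Hence $C_*>2^d$, and there are $\eta>0$ and $n_0$ such that
$$(1+\eta)V(2n)/V(n)\le C_*\qquad(n>n_0).\tag{6}$$

Let $\gamma_n$ be the mean of $y_1^2$ over $B(0,n)$. We claim that $\gamma_{2n}>\gamma_n$. The law of $y_1$ on this ball gives $j$ a weight proportional to $V_{d-1}(n-|j|)$, where $V_{d-1}$ vanishes at nonpositive integers. The identity
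$$\sum_{k\ge0}V_{d-1}(k+1)z^k=(1+z)^{d-1}(1-z)^{-d}$$
shows that $V_{d-1}$ is a convolution of log-concave sequences, and so is log-concave. Thus the ratio $V_{d-1}(n-|j|)/V_{d-1}(2n-|j|)$ is a nonincreasing, nonconstant function of $|j|<2n$. Chebyshev's association inequality proves the claim.

For $0<\beta\le1/4$ and $L\ge1$, put $W(x)=L^2+|x|^2$ and $\psi=W^{-\beta}$. Then
$$\Delta\psi\le-2\beta(d-2\beta-2)W^{-\beta-1}\le-\beta W^{-\beta-1}.$$
The fourth derivatives of $\psi$ are $O(W^{-\beta-2})$. By the symmetries of the balls,
$$A_{2n}\psi-A_n\psi=\tfrac12(\gamma_{2n}-\gamma_n)\Delta\psi+O_{n,d}(W^{-\beta-2}),$$
uniformly in $x$ and $L\ge1$. For $L=L(\beta)$ large, this is negative for all $x$ and all $n\le n_0$.

Thus the density $1+\eta\psi$ has doubling ratios at most $C_*$ for $n\le n_0$. The same holds for $n>n_0$, by (6) and $0<\psi\le1$. So it defines a minimizer. These densities are linearly independent as $\beta$ varies, because the functions $\psi$ decay at different rates.

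### The hexagonal lattice

Here $V(n)=1+\frac32n(n-1)$, so $V(2n)/V(n)=4+3(n-1)/V(n)$. This equals $C_*=19/4$ at $n=2$ and is at most $14/3$ otherwise. Consequently, if $\psi$ is a bounded real solution of $A_2\psi=A_4\psi$, then $1+\eta\psi$ is a minimizing density for small $\eta$. It suffices to show that these solutions form an infinite-dimensional space.

Let $\delta_1,\delta_2,\delta_3$ be the edge vectors at a vertex of one bipartite class; their sum is zero. The vertices at distances $1$, $2$ and $3$ have displacements
$$\{\delta_j\},\qquad\{\delta_k-\delta_j:k\ne j\},\qquad\{2\delta_k-\delta_j:k\ne j\}\cup\{-2\delta_j\}.$$
For the other class, the signs are reversed.

For $\xi\in\mathbb R^2$, put $z_j=e^{i\xi\cdot\delta_j}$. Consider functions that are a constant multiple of $e^{i\xi\cdot y}$ on each class. On this two-dimensional space, $A_2-A_4$ acts by the matrix $\begin{pmatrix}p&q\\ \bar q&p\end{pmatrix}$, where
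$$p=\frac14-\frac1{19}\Big(1+\sum_{k\ne j}\frac{z_k}{z_j}\Big),\qquad q=\frac14\sum_jz_j-\frac1{19}\Big(\sum_jz_j+\sum_{k\ne j}\frac{z_k^2}{z_j}+\sum_jz_j^{-2}\Big).$$
At $\xi=0$ we have $p=\frac14-\frac7{19}<0$. When the $z_j$ are the three cube roots of unity, $q=0$ and $p=\frac14+\frac2{19}>0$.

The continuous eigenvalue $p-|q|$ therefore changes sign. Its zero set separates the plane and is uncountable. This yields bounded solutions belonging to infinitely many distinct characters of the translation lattice, and such solutions are linearly independent. Taking real and imaginary parts completes the proof. ∎
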